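\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\def\pf{\noindent {\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{A short proof of the quantitative commutator theorem, with a logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every complex $m\times m$ matrix $A$ of trace zero can be written as $A=[B,C]$ with $B$ normal and $\|B\|\|C\|\le 30\log(m+1)\|A\|$. If $A$ has zero diagonal, $B$ can be chosen diagonal. This contains the theorem of Johnson, Ozawa and Schechtman, where the factor is $K_\e m^\e$. The proof is elementary: the eigenvalues of $B$ are picked one at a time, by averaging.
\end{abstract}

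\section{Introduction}

A complex $m\times m$ matrix $A$ of trace zero is always a commutator, $A=[B,C]=BC-CB$. Johnson, Ozawa and Schechtman \cite{jos} showed that for every $\e>0$ one can arrange that $B$ is normal and
\[
\|B\|\|C\|\le K_\e m^\e\|A\|,
\]
where $\|\cdot\|$ is the operator norm. They obtained this from the stronger statement that $B$ can be taken diagonal whenever $A$ has zero diagonal. Their proof is a recursion over block decompositions, based on a theorem of Bourgain and Tzafriri. Ravichandran and Srivastava \cite[Section 6]{rs} simplified the recursion and improved the factor to $300e^{9\sqrt{\log m}}$ by using their multi-paving theorem, which strengthens the solution of the Kadison--Singer problem.

Recently Shen, Wang and Zhi \cite{swz} and Tran \cite{tr} proved a bound independent of $m$ for unrestricted $B$ and $C$. Both proofs use the Marcus--Spielman--Srivastava theorem. These results do not assert that $B$ is normal, and for diagonal $B$ no such bound holds \cite{swz}.

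{\em Does the theorem of \cite{jos} need any result of paving type?}

We show that it does not. A direct construction, with no block decomposition, gives both the diagonal and the normal statement, with $30\log(m+1)$ in place of $K_\e m^\e$.

The proof, in Section 2, uses two textbook facts. One is Fillmore's observation \cite{fi} that a matrix of trace zero has zero diagonal in a suitable orthonormal basis. The other is the Golden--Thompson inequality $\tr e^{M+N}\le\tr(e^Me^N)$ for Hermitian $M$ and $N$ (see \cite[Section IX.3]{bh}). If $v$ is a column vector with $\|v\|\le1$, then $e^{vv^*}\le I+2vv^*$, so this inequality gives
\begin{equation}\label{eq:gt}
\tr e^{M+vv^*}\le \tr e^M+2\,v^*e^Mv.
\end{equation}
We need only (\ref{eq:gt}). For completeness, Section 3 proves it and Fillmore's observation in a few lines each.

The tools come from earlier work. Angel and Schechtman \cite{as} drew the eigenvalues of $B$ at random from a grid to bound the Hilbert--Schmidt norm of $C$, and Claim \ref{claim:grid} is essentially their computation. Controlling a sum of matrices through $\tr e^M$ is the method of Ahlswede and Winter \cite{aw}, used here one step at a time as by Wigderson and Xiao \cite{wx}. Selecting rank one summands by averaging over the candidates is familiar from Batson, Spielman and Srivastava \cite{bss}. What we add is that these tools bound the operator norm of $C$ if each step chooses both the next eigenvalue of $B$ and its place on the diagonal.

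\section{The main result}

Let $Q$ be the square $[-1,1]+\imath[-1,1]$. Logarithms are natural, and $M\le N$ means that $N-M$ is positive semidefinite. Given $m\ge2$, put
\[
n=\lceil\sqrt m\,\rceil,\qquad
\Gamma=Q\cap\tfrac1n(\Z+\imath\Z),\qquad
L=8\log(m+1).
\]
The eigenvalues of $B$ will be distinct points of the grid $\Gamma$.

\begin{claim}\label{claim:grid}
Let $W\subset\Gamma$ have at most $m$ points and let $z$ be uniformly distributed on $\Gamma\setminus W$. Then $\E|w-z|^{-2}\le L$ for every $w\in W$.
\end{claim}

\pf
The set $\Gamma\setminus W$ has at least $(2n+1)^2-n^2\ge3n^2$ points. Each is at $\ell_\infty$ distance $r/n$ from $w$ for some integer $1\le r\le2n$, and each $r$ occurs at most $8r$ times. Hence
\[
\E|w-z|^{-2}\le\frac1{3n^2}\sum_{r=1}^{2n}8r\,\frac{n^2}{r^2}
\le\frac83(1+\log2+\log n)\le L,
\]
since each of $e$, $2$ and $n$ is at most $m+1$.
\endpf

The next claim supplies one step of the construction.

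\begin{claim}\label{claim:step}
Let $M$ be a Hermitian $d\times d$ matrix and let $k>0$. Let $v$ be a random vector in $\C^d$, taking finitely many values, such that
\[
\E\|v\|^2\le\frac12\qquad\mbox{and}\qquad \E\,vv^*\le\frac1{2k}I.
\]
Then some value of $v$ satisfies $\tr e^{M+vv^*}\le(1+\frac2k)\tr e^M$.
\end{claim}

\pf
We have $\E\,v^*e^Mv=\tr(e^M\,\E\,vv^*)\le\frac1{2k}\tr e^M$, so
\[
\E\left(\|v\|^2+k\,\frac{v^*e^Mv}{\tr e^M}\right)\le1.
\]
Both terms are nonnegative, so some value of $v$ has $\|v\|\le1$ and $v^*e^Mv\le\frac1k\tr e^M$. Apply (\ref{eq:gt}) to it.
\endpf

\begin{thm}\label{thm:main}
(i) Every $m\times m$ matrix $A$ with zero diagonal equals $[B,C]$ for some diagonal matrix $B$ with entries in $Q$ and some matrix $C$ with
\[
\|C\|\le20\log(m+1)\|A\|.
\]
(ii) Every $m\times m$ matrix $A$ of trace zero equals $[B,C]$ for some normal matrix $B$ with spectrum in $Q$ and some matrix $C$ satisfying the same bound.
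\end{thm}

In both cases $\|B\|\le\sqrt2$, which gives the estimate in the abstract. Since $\log(m+1)\le1+\log m\le m^\e/\e$ for $0<\e\le1$, both parts of the main theorem of \cite{jos} follow.

\medskip

\pf
Part (ii) follows from (i) by Fillmore's observation. In (i) we may assume $A=(a_{ij})\ne0$, so that $m\ge2$, and scale so that $\|A\|^2=1/(4L)$. To handle columns and rows together, stack $A$ on its transpose:
\[
T=\begin{pmatrix}A\\A^{t}\end{pmatrix},\qquad
\|T\|^2\le2\|A\|^2=\frac1{2L}.
\]
We treat the indices $1,\dots,m$ one at a time, in an order to be found along the way. When $i$ is treated it receives an unused point $b_i\in\Gamma$ and a vector $v_i\in\C^{2m}$.

Suppose that the indices in a set $S$ (initially empty) have been treated and that $k=m-|S|\ge1$ remain. Put $M=\sum_{j\in S}v_jv_j^*$. Choose, uniformly and independently, an index $i\notin S$ and a point $z\in\Gamma\setminus\{b_j:j\in S\}$. Let $D_z$ be the $2m\times2m$ diagonal matrix whose entries in places $j$ and $m+j$ are both $1/(b_j-z)$ for $j\in S$, and whose other entries are zero. With $e_1,\dots,e_m$ the standard basis of $\C^m$, set
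\[
v=D_zTe_i.
\]
Claim \ref{claim:grid} gives $\E\,D_z^*D_z=\E\,D_zD_z^*\le LI$, and clearly $\E\,e_ie_i^*\le\frac1kI$. Averaging first over $z$ in the first estimate below, and first over $i$ in the second, we get
\[
\E\|v\|^2\le L\|T\|^2\le\frac12,\qquad
\E\,vv^*\le\frac{\|T\|^2}k\,\E\,D_zD_z^*\le\frac1{2k}I.
\]
By Claim \ref{claim:step}, for some pair $(i,z)$ adding $vv^*$ to $M$ multiplies $\tr e^M$ by at most $1+2/k$. Treat this $i$ next, with $b_i=z$ and $v_i=v$.

After $m$ steps, let $V$ be the $2m\times m$ matrix with columns $v_1,\dots,v_m$. We started with $M=0$ and ended with $M=VV^*$, so
\begin{equation}\label{eq:product}
e^{\|V\|^2}\le\tr e^{VV^*}\le2m\prod_{k=1}^m\Big(1+\frac2k\Big)=m(m+1)(m+2)\le(m+1)^3.
\end{equation}
Let $X$ and $Y$ be the upper and lower $m\times m$ halves of $V$. If $j$ was treated before $i$, then
\[
x_{ji}=\frac{a_{ji}}{b_j-b_i},\qquad y_{ji}=\frac{a_{ij}}{b_j-b_i},
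\]
and all other entries of $X$ and $Y$ vanish. Thus $C=X-Y^{t}$ has entries $c_{ij}=a_{ij}/(b_i-b_j)$ for all $i\ne j$. As $A$ has zero diagonal, this says that $A=[B,C]$ for $B={\rm diag}(b_1,\dots,b_m)$. Finally, by (\ref{eq:product}) and the normalization $2\sqrt L\,\|A\|=1$,
\[
\|C\|\le2\|V\|\le2\sqrt{3\log(m+1)}\cdot2\sqrt L\,\|A\|=4\sqrt{24}\,\log(m+1)\|A\|,
\]
and $4\sqrt{24}<20$.
\endpf

\section{Concluding remarks}

1. Here are proofs, by standard arguments, of the two facts quoted in the Introduction.

For (\ref{eq:gt}), put $M_t=M+tvv^*$ and $f(t)=\tr e^{M_t}$. The formula $\frac{d}{dt}e^{M_t}=\int_0^1e^{sM_t}vv^*e^{(1-s)M_t}\,ds$ gives
\[
f'(t)=v^*e^{M_t}v,\qquad
f''(t)=\int_0^1(v^*e^{sM_t}v)(v^*e^{(1-s)M_t}v)\,ds.
\]
Since $\|v\|\le1$, H\"older's inequality in an eigenbasis of $M_t$ shows that $v^*e^{sM_t}v\le f'(t)^s$ for $0<s<1$. Hence $f''\le f'$, so $f'(t)\le e^tf'(0)$ for $t\ge0$, and $f(1)\le f(0)+(e-1)f'(0)$. This implies (\ref{eq:gt}).

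For Fillmore's observation, note that if $\tr A=0$ then $0$ is the average of the diagonal entries of $A$. The numerical range of $A$ is convex by the Toeplitz--Hausdorff theorem, so $u^*Au=0$ for some unit vector $u$. The compression of $A$ to $u^\perp$ again has trace zero, and induction completes $u$ to the required basis.

\medskip

\noindent
2. As in \cite{jos}, let $\lambda(m)$ be the least number that can replace $20\log(m+1)$ in Theorem \ref{thm:main}(i). It was remarked there that a sufficiently strong form of the paving conjecture would give a polylogarithmic bound on $\lambda(m)$. We know of no earlier proof of such a bound. Combining ours with the lower bound of \cite[Theorem 1.2]{swz}, we have for $m$ a power of $4$
\[
\tfrac14\sqrt{\log_4m}\le\lambda(m)\le20\log(m+1).
\]
In our proof one factor $\sqrt{\log m}$ comes from Claim \ref{claim:grid} and the other from (\ref{eq:product}). We leave open the exact order of $\lambda(m)$.

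\begin{thebibliography}{99}

\bibitem{aw} R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, IEEE Trans. Inform. Theory 48 (2002), 569--579.

\bibitem{as} O. Angel and G. Schechtman, The Hilbert Schmidt version of the commutator theorem for zero trace matrices, arXiv:1503.07980 (2015).

\bibitem{bss} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{bh} R. Bhatia, {\em Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, New York, 1997.

\bibitem{fi} P. A. Fillmore, On similarity and the diagonal of a matrix, Amer. Math. Monthly 76 (1969), 167--169.

\bibitem{jos} W. B. Johnson, N. Ozawa and G. Schechtman, A quantitative version of the commutator theorem for zero trace matrices, Proc. Natl. Acad. Sci. USA 110 (2013), 19251--19255; arXiv:1202.0986.

\bibitem{rs} M. Ravichandran and N. Srivastava, Asymptotically optimal multi-paving, Int. Math. Res. Not. (2021); arXiv:1706.03737.

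\bibitem{swz} H. Shen, J. Wang and L. Zhi, A dimension-independent commutator bound, arXiv:2609.09938 (2026).

\bibitem{tr} T. Tran, Quantum expanders and dimension-free commutator bounds, arXiv:2609.20161 (2026).

\bibitem{wx} A. Wigderson and D. Xiao, Derandomizing the Ahlswede--Winter matrix-valued Chernoff bound using pessimistic estimators, and applications, Theory of Computing 4 (2008), 53--76.

\end{thebibliography}

\end{document}
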